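\documentclass[prl,onecolumn,a4paper]{revtex4-2}
\usepackage{amssymb,amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Ramsey interference in a quantum spin chain:\\
The full distribution function of fringe contrast from the microscopic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the full distribution function of Ramsey fringe contrast from the Schr\"odinger equation of the nearest-neighbor spin-1/2 XXZ chain, which describes a two-component Bose gas in a deep optical lattice. For anisotropy $\cos\gamma$ with $\gamma\to0$, we prove that all moments of the integrated transverse spin converge to those of a Gaussian phase field. The result holds on the time scale $\gamma^{-3}$ on which the fringes decay, and assumes neither a harmonic approximation nor a Gaussian initial state. A positivity property of the conserved transfer matrix rules out reversals of the spin by solitons. Once spin waves have crossed the integration region, the joint distribution takes a closed form in terms of Mathieu operators.
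\end{abstract}

\maketitle

{\it Introduction}.
Shot-to-shot noise has become a standard probe of one dimensional quantum gases out of equilibrium. Kitagawa {\it et al.} \cite{kitagawa} calculated the joint distribution $P^{x,y}_l$ of the transverse spin of a segment of length $l$ in a Ramsey sequence, and identified a ``spin diffusion'' and a ``spin decay'' regime. Their theory was extended to coupled spin and charge modes \cite{kitagawa2}, and it underlies the observation of prethermalization in split condensates \cite{gring}. Like the earlier calculations of the mean contrast \cite{average}, it replaces the Hamiltonian by a quadratic Tomonaga-Luttinger liquid (TLL) and the initial state by a squeezed state with a cutoff.

These replacements are hard to justify. The pulse injects a finite energy density, and the fringes decay only after a time of order $K_s\xi_s/c_s$. Here $K_s\gg1$ is the Luttinger parameter, $\xi_s$ the healing length and $c_s$ the spin-wave velocity. By then phase fluctuations are of order one. Rigorous expansions around Bogoliubov dynamics require a condensate that survives \cite{bossmann}, and a recent proof of spin-wave dynamics concerns low energy wave packets in the isotropic chain \cite{kwasnicki}. In interacting integrable models, the decay of an order parameter and its distribution have been computed numerically \cite{collura,senese}. Large-scale theories of integrable quenches give the statistics of conserved charges \cite{horvath}, but the transverse spin is not conserved. To our knowledge $P^{x,y}_l$ has not been derived, on the time scale of its decay, from any microscopic model with short range interactions. In this paper we give such a derivation.

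We consider two-component bosons in a deep lattice with one atom per site and $g_{\up\up}=g_{\dn\dn}$ slightly larger than $g_{\up\dn}$. Superexchange then gives an easy-plane ferromagnetic XXZ chain \cite{duan}, whose transverse spin dynamics is accessible in experiments \cite{jepsen}. A $\pi/2$ pulse turns all spins along $x$, the chain evolves for a time $t$, and the transverse spin of $l$ sites is measured.

Our main result is that the spin at site $n$ turns by an angle proportional to the initial $z$ magnetization within a distance $c_st$ of $n$. The entire distribution then follows from the projection noise of the initial state. The proof is guided by the following picture. The classical limit of the chain has solitons that reverse the transverse spin \cite{solitons}. The energy injected into one dephasing length is comparable to the energy of one soliton, so energy conservation cannot exclude them. The nonlocal currents of the quantum group \cite{qgroup} do not exclude them either, because they fix the spin direction only up to a sign. We therefore use the full transfer matrix, in which a soliton appears as a real zero. The initial state produces no such zero, the transfer matrix is conserved, and this fixes the sign.

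\medskip
{\it Model}.
We take an open chain of $L$ sites,
\begin{equation}
H=-\frac12\sum_{j=1}^{L-1}\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\cos\gamma\,\sigma^z_j\sigma^z_{j+1}-1\right)=\sum_j h_j,
\qquad h_j=1-P_j+\frac{\epsilon}{2}\sigma^z_j\sigma^z_{j+1}.
\end{equation}
Here $P_j$ exchanges spins $j$ and $j+1$, and $\epsilon=1-\cos\gamma$. The initial state $\psi_0$ has every $\sigma^x_j=1$. For small $\gamma$ the parameters of Ref.~\cite{kitagawa} are $c_s=\gamma$, $K_s=\pi/2\gamma$ and $\xi_s=2\pi/\gamma$. We use the scaled variables
\begin{equation}
x=\gamma^2j,\qquad \bar L=\gamma^2L,\qquad \bar l=\gamma^2l,\qquad \bar t=\gamma^3t .
\end{equation}
For an interval $I$ of length $\bar l$, containing $l$ sites, the normalized transverse spin is
\begin{equation}
Z=\frac{2}{l}\,(S^x_l+iS^y_l)=\frac1l\sum_{\gamma^2j\in I}(\sigma^x_j+i\sigma^y_j),\qquad Z(t)=e^{iHt}Ze^{-iHt}.
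\end{equation}
With $B$ a standard Brownian motion, define the classical random variables
\begin{equation}
\phi(x,\bar t)=\frac12\left[B(x+\bar t)-B(x-\bar t)\right],\qquad
\mathcal Z=\frac1{\bar l}\int_I e^{i\phi(x,\bar t)}\,dx .
\label{limit}
\end{equation}

\medskip\noindent
{\bf Theorem.} {\it Fix $\bar L$, $\bar t>0$ and a closed interval $I\subset(\bar t,\bar L-\bar t)$, and let $\gamma\to0$. The expectation value in $\psi_0$ of any product of the operators $Z(t)$ and $Z^\dagger(t)$, in any order, equals the corresponding moment of $\mathcal Z$ and $\mathcal Z^*$ up to $O(\gamma^{1/25})$. The same holds when each factor has its own time and interval.}

\medskip
The condition on $I$ says that no spin wave from the ends has reached the segment. Since $Z$ is bounded, the measured distribution of every transverse component converges, and so does that of $Z^\dagger Z$. Since the order of the factors does not matter, these are marginals of one joint distribution $P^{x,y}_l$, the law of $\mathcal Z$.

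The proof uses the scales
\begin{equation}
\delta=\gamma^{1/24},\qquad \eta=\gamma^2/\delta^2,\qquad U=\ln(\gamma/\eta),\qquad b=\lceil\gamma^{-1/2}\rceil .
\end{equation}
The symbol $O(\cdot)$ refers to the norm of a vector or an operator. Constants $C,c>0$ may depend on $\bar L$, $\bar t$, $I$ and the order of the moment, but not on $\gamma$ or on a site. We write $\chi_t=e^{-iHt}\chi$ and $\theta_n=\gamma\sum_{j\le n}\sigma^z_j$.

\medskip
{\it Probe spins}.
Introduce an auxiliary spin 1/2, the probe, with Pauli matrices $\tau$. With $A_j=\sigma^+_j\tau^-+\sigma^-_j\tau^+$, define
\begin{equation}
\Lambda_j(u)=\frac{\cosh\!\left(u+\frac{i\gamma}{2}\sigma^z_j\tau^z\right)+\sin\gamma\,A_j}{f(u)},\qquad f(u)=\cosh u+\sin\frac\gamma2 .
\end{equation}
Let $W_{(m,n]}=\Lambda_n\cdots\Lambda_{m+1}$ and $W_n=W_{(0,n]}$. Up to a scalar and a shift of $u$, $\Lambda_j$ is the six-vertex matrix
\[
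R(u)=\sinh\!\left[u+\tfrac{i\gamma}{2}(1+\tau_1^z\tau_2^z)\right]+i\sin\gamma\,(\tau_1^+\tau_2^-+\tau_1^-\tau_2^+).
\]
We use two standard consequences of the Yang-Baxter equation \cite{kbi,sutherland}:
\begin{align}
R(u-v)\,W^{(1)}_n(u)W^{(2)}_n(v)&=W^{(2)}_n(v)W^{(1)}_n(u)\,R(u-v),\label{rtt}\\
[h_j,\Lambda_{j+1}\Lambda_j]&=i\sin\gamma\left(\Lambda'_{j+1}\Lambda_j-\Lambda_{j+1}\Lambda'_j\right).\label{suth}
\end{align}
Superscripts label two probes, and the prime is $\partial_u$. The entries $W^{\alpha\beta}$, with $\alpha,\beta\in\{\up,\dn\}$, are operators on the chain. They satisfy $W^{\alpha\beta}(u)^\dagger=W^{\bar\alpha\bar\beta}(u^*)$, where $\bar\alpha$ is the reversed spin. The normalization $f$ makes them bounded uniformly in the length.

\medskip\noindent
{\bf Lemma 1.} {\it For $|{\rm Im}\,u|\le(\pi-\gamma)/2$, all entries of $W_{(m,n]}(u)$ have norm at most 1. For real $u,v$,}
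\begin{equation}
\|\partial_uW_n^{\alpha\beta}(u)\|\le1,\qquad \big\|[W_n^{\alpha\beta}(u),W_n^{\alpha'\beta'}(v)]\big\|\le C\gamma .
\label{comm}
\end{equation}

\noindent{\it Proof.}
On the line $u=y-i(\pi-\gamma)/2$ with $y$ real, $f\Lambda_j$ is normal, and all its eigenvalues have squared modulus $\sinh^2y+\sin^2\gamma$. On the same line
\[
|f|^2=\sinh^2y+2\sin^2(\gamma/2)(1+\cosh y)\ge\sinh^2y+\sin^2\gamma .
\]
Hence $\|\Lambda_j\|\le1$ there, and the entries of $W$ are contractions. Taking adjoints gives the same on the opposite line. The entries are analytic and bounded in the strip, since $f$ has no zero in it. The three-lines theorem gives the first claim, and Cauchy's estimate gives the bound on the derivative.

For $|{\rm Im}\,z|\le1$ we have $R(z)=\sinh z+O(\gamma\cosh{\rm Re}\,z)$. So Eq.~(\ref{rtt}) gives the commutator bound for real $u$, $|{\rm Im}\,v|\le1$ and $|u-v|\ge1$. The maximum principle in $v$ extends it to $|u-v|<1$. $\square$

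\medskip
Now let two probes start from the left end in the state $\ket\Omega=\ket{\up\dn}+\ket{\dn\up}$. For real $u$ define
\begin{equation}
\Psi_{n,m}(u)=W^{(1)}_n(u)\,W^{(2)}_m(-u)\ket\Omega,\qquad T_n(u)=\bra\Omega\Psi_{n,n}(u).
\end{equation}
In components, $\Psi^{\alpha\beta}_{n,m}=\sum_\mu W_n^{\alpha\mu}(u)W_m^{\beta\bar\mu}(-u)$ and $T_n=\Psi_{n,n}^{\up\dn}+\Psi_{n,n}^{\dn\up}$. Lemma 1 gives $\|T_n\|\le4$ and $\|\partial_uT_n\|\le8$.

\medskip\noindent
{\bf Lemma 2.} {\it For fixed $n$, the operators $T_n(u)$ are Hermitian and commute with each other, and $T_n(0)\ge0$. Moreover $[H,T_L(u)]=0$.}

\medskip\noindent{\it Proof.}
Directly from the definition, $\Lambda^{(2)}_j(v)\ket\Omega=\Lambda^{(1)}_j(-v)\ket\Omega$, and $\Lambda_j(u)^\dagger=\Lambda_j(-u)$. Therefore
\[
T_n(u)={\rm tr}_\tau\left[\Lambda_n\cdots\Lambda_1\Lambda_1\cdots\Lambda_n\right]={\rm tr}_\tau\left[W_n(u)W_n(-u)^\dagger\right].
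\]
This is Sklyanin's transfer matrix with unit boundary matrices, which commutes with itself at different $u$ \cite{sklyanin}. The last form shows that $T_n(0)\ge0$ and $T_n(u)^\dagger=T_n(-u)$. The vector $\ket\Omega$ is a left and right eigenvector of $R(2u)$ with eigenvalue $\sinh2u+i\sin\gamma\neq0$. So Eq.~(\ref{rtt}) gives $T_n(u)=T_n(-u)$, and $T_n$ is Hermitian.

Since $\Lambda_j$ commutes with $\Lambda_j'$, we also have
\begin{equation}
\left[\Lambda_j'^{(1)}(u)\Lambda_j^{(2)}(-u)+\Lambda_j^{(1)}(u)\Lambda_j'^{(2)}(-u)\right]\ket\Omega=0,
\label{edge}
\end{equation}
and likewise with $\bra\Omega$ on the left. The sum of Eq.~(\ref{suth}) over bonds telescopes. Its end terms in $[H,T_L]$ vanish by these two identities. $\square$

\medskip
{\it Initial state}.
Call $\chi$ {\it admissible} if it is obtained from $\psi_0$ by a bounded number of rotations $e^{\pm i\theta_p/2}$, at arbitrary sites $p$. Call $\chi$ {\it regular} if $\|\chi\|+\|H\chi\|/\gamma\le C$. Admissible states are regular, because $\|H\psi_0\|=\frac\epsilon2\sqrt{L-1}=O(\gamma)$ and $[H,e^{i\theta_p/2}]=O(\gamma)$. Put $q=\cos(\gamma/2)$ and $r_n=q^{2n}$. Note that $r_n\ge r_L\to e^{-\bar L/4}>0$.

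\medskip\noindent
{\bf Lemma 3.} {\it A regular $\chi$ satisfies, at all times,
\begin{equation}
\sum_j\|(1-P_j)\chi_t\|^2\le C\gamma^{1/2}.
\label{energy}
\end{equation}
An admissible $\chi$ satisfies, for $|u|\le U$ and $n,m\ge cL$,}
\begin{equation}
\Psi^{\alpha\beta}_{n,m}(u)\chi=\tfrac12q^{n+m}\chi+O(\delta).
\label{init}
\end{equation}

\noindent{\it Proof.}
Let $H_0=\sum_j(1-P_j)$ and $V=H-H_0$. Cut the chain into blocks of $b$ to $2b$ sites. On a block of $k$ sites, $H_0$ vanishes on the symmetric subspace and has the gap $2[1-\cos(\pi/k)]\ge c\gamma$ above it \cite{koma}. The block part of $V$ has norm $O(\gamma^{3/2})$. Its compression to the symmetric subspace is $\frac{\epsilon}{2k}[(\sum\sigma^z)^2-k]\ge-\epsilon/2$.

Consider a unit vector whose component outside this subspace has norm $y$. Its block energy for $\frac12H_0+V$ is at least $c\gamma y^2-C\gamma^{3/2}y-\epsilon/2\ge-C\gamma^2$. Each bond between blocks contributes at least $-\epsilon/2$. There are $O(\gamma^{-3/2})$ blocks, so $H_0\le2H+C\gamma^{1/2}$. Equation (\ref{energy}) follows from $(1-P_j)^2=2(1-P_j)$ and energy conservation.

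For Eq.~(\ref{init}), write $\Lambda_j\ket{\to}_j=E\ket\to_j+F\ket{\leftarrow}_j$, where the arrows denote $\sigma^x_j=\pm1$. In the basis $\tau^x=\pm1$,
\[
E=q\,{\rm diag}(1,\kappa),\qquad \kappa=\frac{\cosh u-\sin(\gamma/2)}{\cosh u+\sin(\gamma/2)},\qquad
F=\frac{i\sin\frac\gamma2\sinh u\;\tau^z+\frac12\sin\gamma\,(\tau^--\tau^+)}{f}.
\]
Thus $F$ reverses $\tau^x$, and $\|F\|\le\gamma$. Expand $W_n\psi_0$ over the histories of $\tau^x$. Distinct histories with the same starting value flip distinct sets of chain spins, so they are orthogonal.

The history that stays at $+$ contributes $q^n\psi_0$. Relative to it, the squared norm of any other history has a factor at most $g=2\gamma^2$ per flip and $\kappa^2$ per step spent at $-$. For $|u|\le U$, $d=1-\kappa^2\ge c\eta$. A history that visits $+$ consists of excursions to $-$, and possibly an initial and a final stay at $-$. Summing over their positions and lengths, the total relative weight of the other histories is at most
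\[
(1+g/d)^2e^{ng^2/d}-1+e^{-nd}=O(\delta^2).
\]
Here we used $g/d=O(\delta^2)$, $ng=O(1)$ and $nd\ge c/\delta^2$. In the $\tau^z$ basis this reads $W_n^{\alpha\beta}\psi_0=\frac12q^n\psi_0+O(\delta)$. Applying it twice gives Eq.~(\ref{init}) for $\psi_0$.

Finally, the entries of $W_{\min(n,p)}$ change $\theta_p$ by $0$ or $\pm2\gamma$, and sites beyond $p$ do not change it. So $[e^{i\theta_p/2},W_n^{\alpha\beta}]=O(\gamma)$, which extends the result to admissible states. $\square$

\medskip
{\it Time evolution}.
At $u=U$ the two probes follow the two directions of propagation of spin waves. This determines the operators $E^+_n=2\Psi^{\dn\dn}_{n,n}(U)$ and $E^-_n=2\Psi^{\up\up}_{n,n}(U)$ at time $t$. Define
\begin{equation}
\Phi_n=\tfrac12(\theta_{n+k}-\theta_{n-k}),\qquad k=\lfloor t\sin\gamma\rfloor .
\end{equation}

\noindent
{\bf Lemma 4.} {\it For admissible $\chi$, uniformly in $n$ with $\gamma^2n\in I$,}
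\begin{equation}
E^\pm_n\chi_t=r_n\left(e^{\pm i\Phi_n}\chi\right)_t+O(\delta).
\label{transport}
\end{equation}

\noindent{\it Proof.}
Here probe 1 has argument $U$ and probe 2 has argument $-U$. Let $e^{(1)}_j=e^{-i\gamma\sigma^z_j\tau^z_1/2}$, $e^{(2)}_j=e^{i\gamma\sigma^z_j\tau^z_2/2}$ and $X^{(i)}_j=e^{(i)}_j\Lambda^{(i)}_j-1$. As a function of $y=e^{-U}$, $X^{(i)}_j$ is analytic and $O(\gamma)$ for $|y|\le1/2$, and it vanishes at $y=0$. At $y=\eta/\gamma$ this gives
\begin{equation}
X^{(i)}_j=O(\eta),\qquad e_j^{(1)}\Lambda_j'^{(1)}=-X_j^{(1)}+O(\eta^2/\gamma),\qquad e_j^{(2)}\Lambda_j'^{(2)}=X_j^{(2)}+O(\eta^2/\gamma).
\label{large}
\end{equation}
In particular $[e^{(2)}_j,\Lambda^{(1)}_j]=O(\gamma\eta)$. For $n\ge m$ put
\[
Y_{n,m}=G_{n,m}\Psi_{n,m}(U),\qquad G_{n,m}=e^{-i\tau^z_1\theta_n/2+i\tau^z_2\theta_m/2}.
\]
Its backward differences are
\begin{equation}
\nabla_nY=G_{n-1,m}X^{(1)}_n\Psi_{n-1,m},\qquad
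\nabla_mY=G_{n,m-1}W^{(1)}_nX^{(2)}_mW^{(2)}_{m-1}\ket\Omega+O(\gamma\eta).
\label{diff}
\end{equation}
Both are $O(\eta)$.

We compute $i[H,Y_{n,m}]$ for $n\ge m+2$. For each probe, Eq.~(\ref{suth}) telescopes over the bonds that it crosses. The two terms at site 1 cancel by Eq.~(\ref{edge}). By Eqs.~(\ref{large}) and (\ref{diff}), and $\gamma^2\le\eta$, the terms at sites $n$ and $m$ give $\sin\gamma\,(\nabla_n-\nabla_m)Y+O(\eta^2)$.

What remains comes from the bonds $h_n$ and $h_m$, the only ones that fail to commute with $G_{n,m}$. The first gives $iG_{n-1,m}[h_n,X^{(1)}_n]\Psi_{n-1,m}$. With $D=\Lambda^{(1)}_{m+1}\Lambda^{(1)}_m$, the second gives
\[
iG_{n,m-1}W^{(1)}_{(m+1,n]}\left\{[h_m,e^{(2)}_mD\Lambda^{(2)}_m]-e^{(2)}_m[h_m,D]\Lambda^{(2)}_m\right\}\Psi_{m-1,m-1}.
\]
Equation (\ref{suth}) gives $[h_m,D]=O(\gamma\eta)$, and both $e^{(2)}_m$ and $\Lambda_m^{(2)}$ are $1+O(\gamma)$. So the braces equal $[h_m,e^{(2)}_mD\Lambda^{(2)}_m-D]+O(\gamma^2\eta)$, and $e^{(2)}_mD\Lambda^{(2)}_m-D=O(\eta)$. Replacing $h_j$ by $1-P_j$ in these two commutators costs $O(\gamma^2\eta)$. Altogether,
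\begin{equation}
i[H,Y_{n,m}]=\sin\gamma\,(\nabla_n-\nabla_m)Y+\mathcal K_n+\mathcal K_m+O(\eta^2).
\label{eom}
\end{equation}
Each $\mathcal K_j$ is the commutator of $1-P_j$ with an operator of norm $O(\eta)$, placed between bounded factors that commute with $P_j$. For vectors of bounded norm, each probe component therefore obeys
\begin{equation}
|\bra{\chi'}\mathcal K_j\ket{\chi}|\le C\eta\left(\|(1-P_j)\chi'\|+\|(1-P_j)\chi\|\right).
\label{weak}
\end{equation}

We now let the end points move. Put $w=\delta^2/\eta$ and $p(y)=w^{-1}p_0(y/w)$, where $p_0$ is a fixed smooth probability density supported in $[1,2]$. For $0\le s\le t$ define
\[
\tilde Y(s)=\sum_{n',m'}p\big(n'-n-(t-s)\sin\gamma\big)\;p\big(n-m'-(t-s)\sin\gamma\big)\;Y_{n',m'} .
\]
By the condition on $I$, the end points stay at a distance of order $L$ from both ends of the chain. After summation by parts, $\partial_s\tilde Y$ cancels the gradient terms of Eq.~(\ref{eom}) up to $O(\gamma/w^2)$. Since $p\le C/w$, the Cauchy-Schwarz inequality and Eq.~(\ref{energy}) bound the average of Eq.~(\ref{weak}) by $C\eta\gamma^{1/4}w^{-1/2}$ for regular vectors.

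Let $\Delta$ be any probe component of $e^{iHt}\tilde Y(t)e^{-iHt}-\tilde Y(0)$. Integrating over $s$, we find for regular $\chi,\chi'$
\[
|\bra{\chi'}\Delta\ket\chi|\le Ct\left(\eta\gamma^{1/4}w^{-1/2}+\eta^2+\gamma w^{-2}\right)=O(\delta^2).
\]
Equation (\ref{eom}) also shows that $[H,\Delta]=O(\eta)$, so $\Delta\chi$ is regular. Taking $\chi'=\Delta\chi$ gives $\Delta\chi=O(\delta)$.

By Eq.~(\ref{diff}) and $\eta w=\delta^2$, we have $\tilde Y(t)=Y_{n,n}+O(\delta^2)$ and $\tilde Y(0)=Y_{n+k,n-k}+O(\delta^2)$. On the components $\dn\dn$ and $\up\up$, $G_{n,n}=1$ and $G_{n+k,n-k}=e^{\pm i\Phi_n}$ respectively. Equation (\ref{init}) now gives Eq.~(\ref{transport}). $\square$

\medskip
{\it Alignment of the probes}.
Next we relate $E^\pm_n$ to the physical spin. Let
\[
s^\pm_n=\frac2b\sum_{j=n+1}^{n+b}\sigma^\pm_j .
\]
These operators commute with $\Psi_{n,n}$, and $\|s_n^\pm\|\le1+1/b$. For vectors indexed by $n$, write $v_n\approx v_n'$ if the mean of $\|v_n-v_n'\|^2$ over the sites with $\gamma^2n\in I$ is $O(\delta^2)$.

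\medskip\noindent
{\bf Lemma 5.} {\it For any unit vector $\psi$ and $|u|\le U$, with $\Psi=\Psi_{n,n}(u)$ and $T_n=T_n(u)$,}
\begin{equation}
2\Psi^{\up\dn}\psi\approx2\Psi^{\dn\up}\psi\approx T_n\psi\approx s_n^+s_n^-T_n\psi,\qquad
2\Psi^{\dn\dn}\psi\approx s^+_nT_n\psi,\qquad 2\Psi^{\up\up}\psi\approx s^-_nT_n\psi .
\label{align}
\end{equation}

\noindent{\it Proof.}
Let $\zeta=\sin\gamma/f(u)$, so that $c\eta\le\zeta\le\gamma$. The diagonal part of $\Lambda_j$ has modulus $\sqrt\kappa=1-\zeta/2+O(\gamma\zeta)$. Hence
\[
\Lambda_j=e^{i\vartheta\sigma^z_j\tau^z}\left[1+\zeta\left(A_j-\tfrac12\right)+O(\gamma\zeta)\right],
\]
with $\vartheta$ real and $|\vartheta|\le\gamma/2$. Multiply the $2b$ factors that take $\Psi_{n,n}$ to $\Psi_{n+b,n+b}$, and move the unitary ones to the left. The product is a unitary operator times
\[
1-\frac{\zeta b}2\sum_{i=1,2}(1-M_i)+O(\gamma\zeta b^2),\qquad M_i=s^+_n\tau^-_i+s^-_n\tau^+_i .
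\]
Put $v_n=\Psi_{n,n}\psi$, whose norm is bounded by Lemma 1. Then
\[
\sum_i\bra{v_n}1-M_i\ket{v_n}=\frac{\|v_n\|^2-\|v_{n+b}\|^2}{\zeta b}+O(\gamma b).
\]
From $\|M_i\|\le1+1/b$ we get $(1-M_i)^2\le3(1-M_i)+4/b$. The sum over $n$ telescopes, so
\[
\frac1L\sum_{n=1}^{L-b}\|(1-M_i)v_n\|^2\le C\left(\frac1{L\zeta}+\gamma b+\frac1b\right)=O(\delta^2).
\]
In components, $\Psi^{\dn\beta}\psi\approx s_n^+\Psi^{\up\beta}\psi$ and $\Psi^{\up\beta}\psi\approx s_n^-\Psi^{\dn\beta}\psi$, and the same holds for the second index. Both $\Psi^{\up\dn}\psi$ and $\Psi^{\dn\up}\psi$ are therefore $\approx s_n^+\Psi^{\up\up}\psi$. Their sum is $T_n\psi$, and Eq.~(\ref{align}) follows. $\square$

\medskip
{\it Sign of the spin}.
Fix an admissible $\chi$ and write $T=T_n(U)$. Applying Lemma 4 twice gives $E^-_nE^+_n\chi_t\approx r_n^2\chi_t$. On the other hand, $[E_n^-,T]=O(\gamma)$ by Eq.~(\ref{comm}), so Lemma 5 gives
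\[
E^-_nE^+_n\chi_t\approx s^+_nE^-_nT\chi_t\approx s^+_nTE^-_n\chi_t\approx Ts^+_ns^-_nT\chi_t\approx T^2\chi_t .
\]
Thus
\begin{equation}
T^2\chi_t\approx r_n^2\chi_t .
\label{square}
\end{equation}
Since $E_n^\pm\chi_t\approx s_n^\pm T\chi_t$, the spin is now known up to the sign of $T$. To fix this sign we follow $T_n(u)$ from $u=0$, where it is nonnegative, to $u=U$.

For $0\le u\le U$, Eq.~(\ref{init}) and the conservation of $T_L$ give $T_L(u)\chi_t=r_L\chi_t+O(\delta)$. We split the chain at site $n$,
\[
T_L(u)=\bra\Omega W^{(1)}_{(n,L]}(u)\,W^{(2)}_{(n,L]}(-u)\,\Psi_{n,n}(u),
\]
and insert Eq.~(\ref{align}). This yields
\begin{equation}
r_L\chi_t\approx N_n(u)\,T_n(u)\chi_t .
\label{factor}
\end{equation}
The operator $N_n(u)$ acts only on sites beyond $n$, and $\|N_n(u)\|\le5$ by Lemma 1.

Let $Q_n(u)$ be the spectral projector of $T_n(u)$ onto $[-r_L/10,r_L/10]$. It commutes with $N_n(u)$, so $\|Q_nN_nT_n\chi_t\|\le\frac12r_L\|Q_n\chi_t\|$. Applying $Q_n(u)$ to Eq.~(\ref{factor}) therefore gives
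\begin{equation}
Q_n(u)\chi_t\approx0,
\label{gap}
\end{equation}
with a constant independent of $u$.

Choose $O(U)$ points $0=u_0<u_1<\dots<u_J=U$ with spacing at most $r_L/50$. By Lemma 2, the operators $T_n(u)$ have a common eigenbasis. Each eigenvalue is a real function of $u$, nonnegative at $u=0$, with slope at most 8 in modulus. If it is negative at $U$, it must lie in $[-r_L/10,r_L/10]$ at some $u_i$. Hence the projector $\Pi_n$ onto $T<0$ satisfies $\Pi_n\le\sum_iQ_n(u_i)$. By Eq.~(\ref{gap}), the mean of $\|\Pi_n\chi_t\|^2$ over $n$ is $O(U\delta^2)$.

The spectral theorem gives
\[
\|(T-r_n)\chi_t\|\le r_n^{-1}\|(T^2-r_n^2)\chi_t\|+5\|\Pi_n\chi_t\| .
\]
By Eq.~(\ref{square}), the right side is $O(\delta\sqrt U)$ in root mean square over $n$. Combining this with Eqs.~(\ref{transport}) and (\ref{align}), we obtain in the same sense
\begin{equation}
e^{iHt}s^\pm_ne^{-iHt}\chi=e^{\pm i\Phi_n}\chi+O(\delta\sqrt U).
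\label{main}
\end{equation}

The average of $s_n^+$ over the segment is $Z+O(b/l)$. So $Z(t)\chi$ equals the average of $e^{i\Phi_n}\chi$ up to $O(\delta\sqrt U)$, and $Z^\dagger(t)\chi$ equals the average of $e^{-i\Phi_n}\chi$. These are convex combinations of admissible states. We can therefore apply Eq.~(\ref{main}) to one factor of a product after another, each with its own time and interval.

The result is an average of terms $\bra{\psi_0}\exp(i\sum_a\pm\Phi_{n_a})\ket{\psi_0}$. Write $\sum_a\pm\Phi_{n_a}=\frac\gamma2\sum_jg_j\sigma^z_j$, where $g_j$ is a bounded step function. The $\sigma^z_j$ are independent random signs in $\psi_0$, so each term equals
\[
\prod_j\cos\frac{\gamma g_j}2=\exp\Big(-\frac{\gamma^2}8\sum_jg_j^2\Big)+O(\gamma^2).
\]
Up to $O(\gamma^2)$, this is the Gaussian average of $\exp[i\sum_a\pm\phi(x_a,\bar t_a)]$ for the field (\ref{limit}). The averages over $n_a$ are Riemann sums for the moments of $\mathcal Z$. Since $\delta\sqrt U=O(\gamma^{1/25})$, the theorem is proved. $\square$

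\medskip
{\it Distribution functions}.
At fixed time the field (\ref{limit}) is Slepian's process \cite{slepian}, with covariance
\begin{equation}
\langle\phi(x)\phi(x')\rangle=\tfrac14\max(2\bar t-|x-x'|,\,0).
\label{cov}
\end{equation}
In lattice units its modes of wave number $k$ have variance $\gamma^2\sin^2(\gamma kt)/k^2$. This is the leading term of the TLL variance in Ref.~\cite{kitagawa}. The cutoff and the initial phase noise of that theory drop out in the limit. In particular the mean contrast obeys
\begin{equation}
\langle Z(t)\rangle=e^{-\gamma^3t/4}+O(\gamma^{1/25}).
\end{equation}
The crossover parameter of Ref.~\cite{kitagawa} becomes $l_0=\pi^2l/(4K_s\xi_s)=\bar l/4$.

The distribution was given there as an integral over all modes. For $\bar t\ge\bar l/2$, that is $t\ge l/2c_s$, this integral can be done. Measure $x$ from the left end of $I$. Comparing covariances with Eq.~(\ref{cov}) shows that, in law,
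\[
\phi(x)=\varphi+\beta(x)-\tfrac12\beta(\bar l).
\]
Here $\beta$ is a Brownian motion with variance $x/2$, and $\varphi$ is an independent centered Gaussian with variance $(\bar t-l_0)/2$.

The average of $\exp(ik\,{\rm Re}\,\mathcal Z)$ over $\beta$ is $2\pi$-periodic in $\varphi$, so we expand it in a Fourier series. Since $\varphi=[\phi(0)+\phi(\bar l)]/2$, the $m$th coefficient carries a factor $e^{-im\phi/2}$ at each end of the path. The Feynman-Kac formula evaluates this coefficient, and the Gaussian average over $\varphi$ then gives
\begin{equation}
\Big\langle e^{ik\,{\rm Re}(e^{-i\omega}\mathcal Z)}\Big\rangle=\sum_{m\in\mathbb Z}e^{-im\omega-m^2(\bar t-l_0)/4}\,
\Big\langle\frac m2\Big|\,e^{-l_0\hat p^2+ik\cos\phi}\,\Big|-\frac m2\Big\rangle .
\label{mathieu}
\end{equation}
Here $\hat p=-i\partial_\phi$, and $\ket p=e^{ip\phi}/\sqrt{2\pi}$ on $[0,2\pi]$ with $p\in m/2+\mathbb Z$. The exponent is a Mathieu operator, periodic for even $m$ and antiperiodic for odd $m$, and it is tridiagonal in this basis. Equation (\ref{mathieu}) is the two dimensional Fourier transform of $P^{x,y}_l$.

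Only the term $m=0$ enters the distribution of $|\mathcal Z|$. This term is the end-to-end characteristic function of a planar wormlike chain \cite{wlc}. It does not depend on time, so the limiting distribution of the spin magnitude is exactly stationary from $t=l/2c_s$ on. This is the light-cone prethermalization known from the TLL theory \cite{kitagawa2,gring}, here obtained from the microscopic dynamics. In the stationary regime
\[
\langle|\mathcal Z|^2\rangle=\frac{2\,(l_0-1+e^{-l_0})}{l_0^2}.
\]
This tends to 1 in the spin diffusion regime $l_0\ll1$, and behaves as $2/l_0$ in the spin decay regime $l_0\gg1$. The direction of the spin keeps diffusing, with its $m$th angular harmonic decaying as $e^{-m^2\bar t/4}$.

The theorem has three limitations. It gives the leading order in $\gamma$, with an error exponent that we have not optimized. The chain may be any fixed multiple of the dephasing length $\gamma^{-2}$, and the limit does not depend on this multiple, but the constants do, so we have not taken $L\to\infty$ before $\gamma\to0$. Finally, the proof uses the integrability of the XXZ chain and does not cover a general mixture in the continuum.

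\medskip
{\it Summary}.
We derived the joint distribution of the Ramsey spin, together with all its multi-time moments, from the exact dynamics of a spin-1/2 chain with nearest-neighbor interactions. For weak anisotropy the result holds on the whole time scale of the decay of the contrast. It turns the Luttinger liquid prediction into a theorem for this system, and it gives the distribution in closed form after the light-cone time.

\begin{thebibliography}{99}
\bibitem{kitagawa} T. Kitagawa, S. Pielawa, A. Imambekov, J. Schmiedmayer, V. Gritsev, and E. Demler, Phys. Rev. Lett. {\bf 104}, 255302 (2010); arXiv:0912.4643.
\bibitem{kitagawa2} T. Kitagawa, A. Imambekov, J. Schmiedmayer, and E. Demler, New J. Phys. {\bf 13}, 073018 (2011).
\bibitem{gring} M. Gring {\it et al.}, Science {\bf 337}, 1318 (2012); T. Langen {\it et al.}, Nat. Phys. {\bf 9}, 640 (2013).
\bibitem{average} R. Bistritzer and E. Altman, Proc. Natl. Acad. Sci. USA {\bf 104}, 9955 (2007); A. Widera {\it et al.}, Phys. Rev. Lett. {\bf 100}, 140401 (2008).
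\bibitem{bossmann} L. Bo{\ss}mann, S. Petrat, P. Pickl, and A. Soffer, arXiv:1912.11004.
\bibitem{kwasnicki} M. Kwa\'snicki, M. Napi\'orkowski, S. Petrat, and M. Pietruszka, arXiv:2610.17883.
\bibitem{collura} M. Collura and F. H. L. Essler, Phys. Rev. B {\bf 101}, 041110(R) (2020).
\bibitem{senese} R. Senese and F. H. L. Essler, arXiv:2605.20065.
\bibitem{horvath} D. X. Horvath and B. Bertini, arXiv:2609.09139.
\bibitem{duan} L.-M. Duan, E. Demler, and M. D. Lukin, Phys. Rev. Lett. {\bf 91}, 090402 (2003).
\bibitem{jepsen} P. N. Jepsen {\it et al.}, Phys. Rev. X {\bf 11}, 041054 (2021).
\bibitem{solitons} For the classical limit of the chain and its solitons see K. Zarembo, arXiv:0802.3681; Y. Miao, E. Ilievski, and O. Gamayun, arXiv:2010.07232.
\bibitem{qgroup} V. Pasquier and H. Saleur, Nucl. Phys. B {\bf 330}, 523 (1990); D. Bernard and G. Felder, Nucl. Phys. B {\bf 365}, 98 (1991). These currents appear in the operators $Y_{n,m}$ at first order in $e^{-U}$.
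\bibitem{kbi} V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, {\it Quantum Inverse Scattering Method and Correlation Functions} (Cambridge University Press, 1993).
\bibitem{sutherland} B. Sutherland, J. Math. Phys. {\bf 11}, 3183 (1970).
\bibitem{sklyanin} E. K. Sklyanin, J. Phys. A {\bf 21}, 2375 (1988).
\bibitem{koma} T. Koma and B. Nachtergaele, Lett. Math. Phys. {\bf 40}, 1 (1997).
\bibitem{slepian} D. Slepian, Ann. Math. Statist. {\bf 32}, 610 (1961).
\bibitem{wlc} A. J. Spakowitz and Z.-G. Wang, Macromolecules {\bf 37}, 5814 (2004). For a related Brownian functional see D. Gredat, I. Dornic, and J. M. Luck, arXiv:1101.1173.
\end{thebibliography}

\end{document}
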